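# Sharp noise thresholds for analog and adiabatic quantum search in the random matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roland and Cerf modeled the noise in a Hamiltonian quantum algorithm by a stationary, band-limited process in the Gaussian Orthogonal Ensemble. From second-order perturbation theory they concluded that search among $N$ items remains scalable when the cut-off frequency is below a constant. We analyze the same model rigorously and to all orders. At constant noise strength, the success probability tends to zero for every fixed cut-off, however low. The true threshold is $2I/\ln N$, with an explicit constant $I$. Below it, the analog and adiabatic searches tolerate noise as large as the signal. Above it, and up to cut-offs of about $\sqrt N$, no schedule of the two search Hamiltonians within the same amplitude bound succeeds in the Grover time. At a fixed cut-off, the tolerable noise strength is $N^{-1/(4n)}$, where $n$ is the number of noise quanta needed to leave the computational subspace.

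## I. Introduction

Grover's quadratic speed-up can be obtained in continuous time, either with a constant Hamiltonian [1] or by local adiabatic evolution [2]. Both algorithms run for a time of order $\sqrt N$, so even a very small error rate can matter. Roland and Cerf [3] studied this problem by adding a random matrix whose elements fluctuate with frequencies up to a cut-off $\omega$. To second order in the noise strength, they found that the error stays bounded in $N$ if $\omega$ is well below the energy scale of the algorithm, or above $\sqrt N$ times that scale. When $\omega$ is comparable to that scale, the noise must decrease as $N^{-1/4}$, as Shenvi *et al.* had found for a noisy oracle [4]. The higher orders were not controlled as $N$ grows.

Later work has mostly treated other models. Temme showed that a constant dephasing of the oracle removes the speed-up [5]. Static random matrices were studied for glued trees [6] and, numerically, for adiabatic search [7]. For a thermal bath, Wild *et al.* argued that two-boson scattering destroys the speed-up at any fixed temperature [8]. A weak-coupling master equation likewise requires a temperature of order $1/\ln N$ or a coupling of order $N^{-1/4}$ [7]. Rigorous leakage bounds exist for arbitrary perturbations [9, 10], but they grow with the total variation of the perturbation. At constant noise strength they are useful here only for $\omega=O(N^{-1/2})$.

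In this paper we locate the thresholds of the model of Ref. [3], with matching positive and negative results.

1. At constant noise strength, the search fails in the band $2I/\ln N<\omega<N^{1/2-c}$, where $I$ is given by Eq. (4). This band eventually contains every fixed $\omega$, so the low-frequency scalability concluded in Ref. [3] does not hold.
2. Below the band, the noise need not be small. We obtain the exact limiting success probability of the analog search. For the adiabatic search, the noise need not decrease with the slowness parameter, contrary to the condition found in Ref. [3].
3. At fixed $\omega$, the exponent $1/4$ is the first of a sequence $1/4,1/8,1/12,\dots$, each of which is sharp.

Our starting point is Kraichnan's equation, which is known to describe large random matrix processes at fixed times [11, 12]. We need it at times of order $\sqrt N$, together with the exponentially small tails of its spectrum.

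Section II sets up the model. Section III replaces the noise by a deterministic bath and applies the result to the analog search. Section IV treats the adiabatic search, and Section V concludes. The technical estimates are proved in two appendices.

## II. Noise model

We set $\hbar$ and the energy scale $\bar E$ of the algorithm equal to 1. Let $|m\rangle$ be the marked state, $|\psi_0\rangle$ the uniform superposition, and $\alpha=\langle m|\psi_0\rangle=N^{-1/2}$. Up to a multiple of the identity, the Hamiltonian is

$$H(t)=-V(t)+\lambda h(t),\qquad V(t)=a(t)|\psi_0\rangle\langle\psi_0|+b(t)|m\rangle\langle m|.\tag{1}$$

Its propagator is $U(t,s)$, and the success probability is the random variable $p=|\langle m|U(T,0)|\psi_0\rangle|^2$.

The analog search has $a=b=1$. The adiabatic search has $a+b=1$ and spends almost all its time near $a=b=1/2$. We write $\Delta$ for the gap between the two computational levels and the other $N-2$ levels during most of the run. Thus $\Delta=1$ for the analog search and $\Delta=1/2$ for the adiabatic search.

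The noise $h(t)$ is a centered, real symmetric Gaussian process with

$$\mathbb E\,h_{ij}(t)h_{kl}(s)=\frac{\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{N}F(t-s),\qquad F(t)=\int\mu_\omega(x)e^{-ixt}dx,\tag{2}$$

where $\mu_\omega(x)=\mu(x/\omega)/\omega$. The noise-to-signal ratio of Ref. [3] is $\varepsilon=2\lambda$.

The line shape $\mu$ is a fixed, bounded, even probability density. It is positive and nonincreasing on $[0,1)$ and vanishes outside $[-1,1]$. The white noise with cut-off of Ref. [3] is $\mu=1/2$. Since $\mu_\omega$ has total variation $2\mu(0)/\omega$,

$$|F(t)|\le\min\Big(1,\frac{2\mu(0)}{\omega|t|}\Big),\qquad L\equiv\int_0^T|F|\le\frac C\omega\ln(2+\omega T).\tag{3}$$

We write $X\lesssim Y$ for $X\le N^{o(1)}Y$, and $c,C$ for positive constants independent of $N$. Throughout, $\lambda>0$ is bounded, $1/\omega\lesssim1$ and $T\lesssim\sqrt N$. In particular $L\lesssim1$. In Propositions 1–3, $V(t)$ may be any deterministic, piecewise continuous Hermitian matrix of bounded rank and norm.

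Let $M(\kappa)=\int e^{\kappa x}\mu(x)dx$, which increases from 1 to $\infty$ for $\kappa\ge0$. For white noise, $M(\kappa)=\sinh\kappa/\kappa$. Define

$$I(v)=\int_\lambda^v\Big(1-\frac{\lambda^2}{u^2}\Big)M^{-1}\Big(\frac{u^2}{\lambda^2}\Big)du\quad(v>\lambda),\tag{4}$$

and $I(v)=0$ for $v\le\lambda$. We will show that the search succeeds in the following *protected* regimes and fails in the *lossy* ones.

| Scaling | Protected | Lossy |
|---|---|---|
| $\lambda$ fixed | (P1) $\lambda<\Delta$ and $\limsup\omega\ln N<2I(\Delta)$; or (P2) $\omega\ge N^{1/2+c}$ | (L1) $\liminf\omega\ln N>2I(\Delta)$ and $\omega\le N^{1/2-c}$ |
| $\omega$ fixed, $(n-1)\omega<\Delta<n\omega$, $\lambda=N^{-\beta}$ | (P3) $\beta>\frac1{4n}$ | (L2) $0<\beta<\frac1{4n}$ |

## III. Hamiltonian evolution with noise

### A. Memory equation

Let $g$ solve Kraichnan's equation

$$\dot g(t)=-\int_0^tk(t-s)g(s)\,ds,\qquad k=\lambda^2Fg,\qquad g(0)=1.\tag{5}$$

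Appendix A shows that $g(t)=\int e^{-ixt}\rho(dx)$ for a symmetric probability measure $\rho$. By Eq. (5), its variance is $\lambda^2$. The kernel $k$ is then the Fourier transform of the positive measure $\nu=\lambda^2\mu_\omega*\rho$. Define a deterministic matrix $A$ by

$$\partial_tA(t,s)=iV(t)A(t,s)-\int_s^tk(t-\tau)A(\tau,s)\,d\tau,\qquad A(s,s)=\mathbb 1.\tag{6}$$

This equation describes a Friedrichs model [13] with bath spectrum $\nu$. On $\mathbb C\oplus L^2(\nu)$, put $\Omega=(1,0)$ and

$$K_v(\varphi,\chi)=\Big(-v\varphi+\int\chi\,d\nu,\ x\chi+\varphi\Big).$$

Let $W(t,s)$ be the unitary evolution generated by $\mathbb 1\otimes K_0-V(t)\otimes|\Omega\rangle\langle\Omega|$. Its solutions are $\mathbb C^N$-valued pairs obeying

$$i\dot\varphi=-V\varphi+\int\chi\,d\nu,\qquad i\dot\chi(x)=x\chi(x)+\varphi.\tag{7}$$

Eliminating $\chi$ gives $A=\langle\Omega|W|\Omega\rangle$, so $\|A\|\le1$. If $Y$ solves Eq. (6) with an additional source $R(t)$, then

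$$Y(t)-A(t,s)=\int_s^tA(t,\tau)R(\tau)\,d\tau.\tag{8}$$

Errors therefore accumulate at most linearly in time. All this holds for any finite positive measure in place of $\nu$. For $\nu$ itself, $V=0$ gives $A=g\,\mathbb 1$, so $\rho$ is the spectral measure of $\Omega$ for $K_0$.

Appendix A proves that the memory equation is accurate for the whole computation and for typical realizations of the noise.

**Proposition 1.** *For deterministic unit vectors $w,w'$, we have $\mathbb E\,|\langle w'|U(T,0)-A(T,0)|w\rangle|^2\to0$.*

### B. Spectrum of the bath

Let $G(z)=\int\rho(dx)/(z-x)$. The Laplace transform of Eq. (5) reads

$$G(z)=\frac1{z-\Sigma(z)},\qquad\Sigma(z)=\lambda^2\int\mu_\omega(x)G(z-x)\,dx.\tag{9}$$

For static noise, the solution is the transform $G_0$ of the semicircle law on $[-2\lambda,2\lambda]$. With $y(v)=v+\lambda^2/v$, it satisfies $G_0(\pm y(v))=\pm1/v$ for $v>\lambda$. The next two lemmas are proved in Appendix B.

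**Lemma 1.** *The function $G$ extends continuously to the real axis, and $\rho,\nu$ have continuous densities with*

$$\rho=|G|^2\nu=\lambda^2|G|^2\,\mu_\omega*\rho.\tag{10}$$

*With $B=C(1/\lambda+\omega/\lambda^2)$ and constants depending only on $\mu$,*

$$|\Sigma|\le C\lambda,\qquad|G|\le B,\qquad|G'|\le C(1+\lambda/\omega)|G|^2,$$

$$\|g\|_1\le C(1+\lambda/\omega)^{1/2}B,\qquad\|tg\|_2\le C(1+\lambda/\omega)B^{3/2}.$$

**Lemma 2.** *Let $S(y)=\rho(|x|>y)$ and $\nu_{\min}(y)=\min_{|x|\le y}\nu(x)$.*

*(i) Fix $v>\lambda$, put $y=y(v)$, and let $\omega\to0$ at fixed $\lambda$. Then $\rho$ tends weakly to the semicircle law, $G\to G_0$ uniformly on $|x|\ge y$, and*

$$S(y)\le e^{-[I(v)-o(1)]/\omega},\qquad\nu_{\min}(y)\ge e^{-[I(v)+o(1)]/\omega}.$$

*(ii) If $\lambda,y$ are fixed and $\omega$ is bounded below, then $\nu_{\min}(y)\ge c/\omega$.*

*(iii) Fix $\omega$, $y$ and an integer $j\ge1$, and let $\lambda\to0$. Then $S(y)\le C\lambda^{2j}$ if $y>(j-1)\omega$, and $\nu_{\min}(y)\ge c\lambda^{2j}$ if $y<j\omega$.*

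Thus the bath has some weight at every frequency, although the noise is band-limited.

### C. Protected regimes

If the tail of the bath is small enough, it can be removed.

**Proposition 2.** *In a protected regime, $\nu$ can be replaced by a compactly supported measure $\tilde\nu$ at the cost of an $o(1)$ change in $A(T,0)$. For this measure, the following hold uniformly in $v\in[\Delta-c,2]$.*

*(a) $K_v$ has a simple lowest eigenvalue $E(v)$, separated by at least $c$ from the rest of its spectrum.*

*(b) Its normalized eigenvector $u(v)$ has weight $Z(v)\equiv|\langle\Omega|u(v)\rangle|^2$ tending to $1-\lambda^2/v^2$ in (P1), and to 1 in (P2) and (P3).*

*(c) The remaining part of the spectral measure of $\Omega$ tends weakly to a measure without atoms.*

*Proof.* Take $\tilde\nu=\lambda^2\mu_\omega*(\rho\,1_{|x|\le y})$, which is supported in $|x|\le y+\omega$. The kernel changes by at most $\lambda^2|F(t)|S(y)$. By Eq. (8), $A$ changes by at most

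$$\lambda^2TL\,S(y).\tag{11}$$

In (P2), and in (P3) with $n=1$, we already have $\lambda^2TL\to0$. We then take $\tilde\nu=0$, and (a)–(c) are trivial.

In the other cases, the min-max principle shows that $K_v$ has at most one eigenvalue below $-y-\omega$, and no other spectrum there. If $\tilde\Sigma$ is the Cauchy transform of $\tilde\nu$, then

$$\langle\Omega|(z-K_v)^{-1}|\Omega\rangle=\frac1{z+v-\tilde\Sigma(z)}.\tag{12}$$

In (P3) with $n\ge2$, choose $(n-2)\omega<y<\Delta-\omega$. By Lemma 2(iii), the quantity (11) is $\lesssim\lambda^{2n}\sqrt N$, a negative power of $N$. The mass of $\tilde\nu$ tends to zero, so $E(v)\to-v$ and $Z(v)\to1$.

In (P1), choose $v_1\in(\lambda,\Delta)$ with $\limsup\omega\ln N<2I(v_1)$, and put $y=y(v_1)$. Lemma 2(i) gives $S(y)\le N^{-1/2-c}$, so (11) tends to zero. Also $\tilde\Sigma\to\lambda^2G_0$ locally uniformly off $[-y,y]$, so the function (12) tends to $G_0/(1+vG_0)$.

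For $v>v_1$, this limit has a single pole, at $-y(v)<-y$, with residue $1-\lambda^2/v^2$. These are the familiar outlier position and weight of a spiked random matrix [14]. The limit is bounded on $[-2\lambda,2\lambda]$, because $|vG_0|=v/\lambda>1$ there. This proves (a)–(c). ∎

We choose $u(v)$ real, with $\langle\Omega|u(v)\rangle>0$. By (a) and analytic perturbation theory, $E$, $u$ and the reduced resolvent at $E$ have $v$-derivatives bounded uniformly in $N$. Moreover, $E'(v)=-Z(v)$.

### D. Lossy regimes

Conversely, a sufficiently heavy tail absorbs the state, whatever the time dependence of $V$.

**Proposition 3.** *In a lossy regime there is $c_0>0$ with the following property. If $\|V(t)\|\le\Delta+o(1)$ on an interval $J\subset[0,T]$ of length at least $N^{1/2-c_0}$, then $\|A(T,0)\|\to0$.*

*Proof.* We first choose $y$ such that, for large $N$,

$$\sup_J\|V\|\sup_{|x|>y}|G(x)|\le q<1,\qquad\Lambda\equiv B+\frac1{\nu_{\min}(y)}\le N^{1/2-2c_0},\tag{13}$$

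with $q$ a constant. After passing to subsequences, there are three cases.

- In (L1) with $\omega\to0$, take $y=y(v_2)$, where $v_2>\max(\Delta,\lambda)$ and $2I(v_2)<\liminf\omega\ln N$. Lemma 2(i) gives Eq. (13).
- In (L1) with $\omega$ bounded below, take $y=2\Delta+C\lambda$ and use $|G(x)|\le1/(|x|-C\lambda)$. Lemma 2(ii) gives $\Lambda\le C\omega$.
- In (L2), take $\Delta<y<n\omega$ and use the same bound on $G$. Lemma 2(iii) gives $\Lambda\le C\lambda^{-2n}$.

Next we show that every normalized solution of Eq. (7) satisfies

$$\int_J\|\varphi(t)\|^2dt\le C\Lambda.\tag{14}$$

This is a smoothness estimate in the sense of Kato [15]. Shift time so that $J$ starts at 0, and switch off $V$ after $J$. Then

$$\varphi=\varphi^0+i\,g*(V\varphi)\qquad(t\ge0),$$

where $\varphi^0$ is the solution with $V=0$ and the same initial state. By the spectral theorem, $\varphi^0(t)=\int e^{-ixt}\psi(x)\rho(x)dx$ with $\int\|\psi\|^2\rho\le1$. Hence $\|\varphi^0\|_2^2\le2\pi\sup\rho\le2B$. Since $g\in L^1$, it follows that $\varphi\in L^2$.

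The transform $\hat\varphi(x)=\int_0^\infty e^{ixt}\varphi(t)dt$ obeys $\hat\varphi=\hat\varphi^0-G\,\widehat{V\varphi}$. Its $L^2$ norm on $|x|>y$ is therefore at most $\sqrt{4\pi B}+q\|\hat\varphi\|_2$.

For $|x|\le y$ we use conservation of probability. The second equation in (7) gives

$$e^{ixt}\chi(t,x)-\chi(0,x)=-i\int_0^te^{ixs}\varphi(s)\,ds.$$

The left side has norm at most 2 in $L^2(\nu)$. Letting $t\to\infty$, the norm of $\hat\varphi$ on $|x|\le y$ is at most $2\nu_{\min}(y)^{-1/2}$. Adding the two estimates gives $(1-q)\|\hat\varphi\|_2\le C\sqrt\Lambda$, which proves Eq. (14).

Now let $(\varphi,\chi)$ be the solution equal to $(w,0)$ at time 0, and $(\varphi',\chi')$ the solution equal to $(w',0)$ at time $T$. Their scalar product is constant. Evaluating it at a time $t_0$ and eliminating $\chi,\chi'$, we find

$$\langle w'|A(T,0)|w\rangle=\langle\varphi'(t_0)|\varphi(t_0)\rangle-\int_{t_0}^T\!dt\int_0^{t_0}\!ds\;k(t-s)\langle\varphi'(t)|\varphi(s)\rangle.$$

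Average $t_0$ over the middle third of $J$, of length $\ell$. A pair with $t-s\le\ell$ lies in $J\times J$ and receives weight at most $(t-s)/\ell$. For these pairs we use Eq. (14) and Young's inequality. For the others we use $\|\varphi\|,\|\varphi'\|\le1$. This gives

$$\|A(T,0)\|\le\frac{C\Lambda}\ell\Big(1+\int_0^\infty t|k(t)|\,dt\Big)+\int_\ell^\infty t|k(t)|\,dt.$$

By Eq. (3), $t|k(t)|\le2\mu(0)\lambda^2|g(t)|/\omega$. Since $\lambda^2B/\omega\lesssim1$, Lemma 1 shows that the first integral is $\lesssim1$ and the second is $\lesssim\sqrt{B/\ell}$. Finally, $B/\ell\le\Lambda/\ell\le3N^{-c_0}$. ∎

### E. Analog quantum search

**Theorem 1.** *Let $\Delta=1$.*

*(a) In a protected regime, the analog search run for a time $T=\tau\sqrt N$, with $\tau>0$ fixed, satisfies*

$$p\to Z^2\sin^2(Z\tau)\quad\text{in probability},\tag{15}$$

*where $Z=1-\lambda^2=1-\varepsilon^2/4$ in (P1), and $Z=1$ in (P2) and (P3).*

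*(b) In a lossy regime, $\mathbb E\,p\to0$ for every schedule with $|a(t)|,|b(t)|\le1$ and every run time $T\le N^{1/2+o(1)}$.*

*Proof.* By Proposition 1, it suffices to compute $\langle m|A(T,0)|\psi_0\rangle$.

(a) We use the bath of Proposition 2. The nonzero eigenvalues of $V$ are $v_\pm=1\pm\alpha$, with eigenvectors proportional to $\psi_0\pm m$. The amplitude is therefore $\frac12(A_+-A_-)+O(\alpha)$, where

$$A_\pm=\langle\Omega|e^{-iTK_{v_\pm}}|\Omega\rangle=Z(v_\pm)e^{-iTE(v_\pm)}+\xi_\pm(T).$$

Here $\xi_\pm(t)=\langle\Omega|e^{-itK_{v_\pm}}|\Omega_\pm\rangle$, and $\Omega_\pm$ is the component of $\Omega$ orthogonal to $u(v_\pm)$. Since $E'=-Z$, we have $T[E(v_-)-E(v_+)]\to2Z\tau$. The bound states thus contribute an amplitude of modulus $Z|\sin Z\tau|+o(1)$.

It remains to show that $\xi_+(T)-\xi_-(T)\to0$. We have $\|\Omega_+-\Omega_-\|\le C\alpha$ and $K_{v_-}-K_{v_+}=2\alpha|\Omega\rangle\langle\Omega|$. Duhamel's formula gives

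$$|\xi_+(T)-\xi_-(T)|\le C\alpha+\frac{2\tau}T\int_0^T|\xi_-(t)|\,dt.$$

The function $\xi_-$ is the Fourier transform of the measure $\sigma$ in Proposition 2(c). For any $\eta>0$,

$$\frac1T\int_0^T|\xi_-|^2dt\le(\sigma\otimes\sigma)\{|x-x'|\le\eta\}+\frac2{\eta T}.$$

The limit of $\sigma$ has no atoms, so the right side vanishes as $N\to\infty$ and then $\eta\to0$.

(b) We have $\|V\|\le1+\alpha$. If $T\ge N^{1/2-c_0}$, apply Proposition 3 with $J=[0,T]$.

For shorter times, replace $\psi_0$, both in $V$ and as the initial state, by its normalized component orthogonal to $m$. This changes the amplitude by at most $C\alpha(1+T)\to0$. After the replacement, Eq. (6) does not couple the two states, so the amplitude is zero. ∎

At the noiseless stopping time $\tau=\pi/2$, Eq. (15) gives $p\to1-\varepsilon^2/2+O(\varepsilon^4)$ in (P1). This agrees with the bounded second-order error of Ref. [3]. Stopping at $\tau=\pi/(2Z)$ instead gives $p\to(1-\varepsilon^2/4)^2$ for every $\varepsilon<2$. By part (b), the constant schedule already has the best thresholds among all schedules with the same amplitude bound.

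## IV. Adiabatic evolution with noise

### A. Adiabatic approximation

We use the standard integration by parts behind the adiabatic theorem [16]. Let $W$ be generated by a bounded Hamiltonian $\mathcal H(t)$ with a normalized eigenvector $\Phi(t)$ and eigenvalue $E(t)$. Suppose that $(\mathcal H-E)X=\dot\Phi$ for a differentiable vector $X(t)$.

After subtracting $E$ from $\mathcal H$, we have $\frac d{dt}(W^\dagger\Phi)=W^\dagger\dot\Phi=-i\dot W^\dagger X$. Integration gives

$$\big\|W(T,0)\Phi(0)-e^{-i\int_0^TE}\,\Phi(T)\big\|\le2\sup\|X\|+\int_0^T\|\dot X\|\,dt.\tag{16}$$

We apply this to the system together with its truncated bath. The time derivative of the noise then never appears.

### B. Adiabatic quantum search

Let $a=1-s$ and $b=s$. In the plane of $\psi_0$ and $m$, the eigenvalues of $V$ are $v_\pm=(1\pm r)/2$, where

$$r(s)=\sqrt{\alpha^2+(1-\alpha^2)(2s-1)^2}.$$

The local schedule of Refs. [2, 3] is $\dot s=\delta r^2/2$, with a fixed slowness parameter $\delta$. It takes a time $T\simeq\pi\sqrt N/\delta$.

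**Theorem 2.** *Let $\Delta=1/2$.*

*(a) In a protected regime, with probability tending to one,*

$$p\ge(2Z-1)^2-C\delta,\tag{17}$$

*where $C$ is independent of $\delta$ and $N$. Here $Z=1-\varepsilon^2/4$ in (P1), and $Z=1$ in (P2) and (P3).*

*(b) In a lossy regime, $\mathbb E\,p\to0$ for every $\delta$.*

*Proof.* (a) We again use Propositions 1 and 2. Real eigenvectors $e_\pm$ of $V$ can be chosen so that $de_\pm/ds=\pm\theta'e_\mp$, with $\theta'=\alpha\sqrt{1-\alpha^2}/r^2\le1/r$. Along the schedule,

$$\dot\theta=\tfrac12\delta\alpha\sqrt{1-\alpha^2},\qquad\dot v_+=\tfrac12\delta(1-\alpha^2)(2s-1)\,r.$$

In particular, $\dot\theta$ is constant. The ground state of system and bath is $\Phi=e_+\otimes u(v_+)$. In Eq. (16) we may take

$$X=\dot\theta\;e_-\otimes[K_{v_-}-E(v_+)]^{-1}u(v_+)+\dot v_+\;e_+\otimes[K_{v_+}-E(v_+)]^{-1}u'(v_+).$$

The second inverse is a reduced resolvent, since $u'\perp u$. It and its derivative are uniformly bounded. For the first inverse, $v_-\le1/2$ implies

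$$K_{v_-}-E(v_+)\ge E(\tfrac12)-E(v_+)=\int_{1/2}^{v_+}Z(v)\,dv\ge c\,r.$$

That inverse therefore has norm at most $C/r$, and its $s$-derivative has norm at most $C/r^2$. Using $r\ge\alpha$, we obtain

$$\|X\|\le C\delta,\qquad\|dX/ds\|\le C\delta\,(1+\alpha/r^2).$$

Since $\int_0^1\alpha\,ds/r^2\le C$, Eq. (16) shows that $W(T,0)$ maps $\psi_0\otimes u(1)$ to $m\otimes u(1)$, up to a phase and an error $C\delta$.

Now write $\Omega=\sqrt{Z(1)}\,u(1)+\Omega^\perp$ on both sides of $\langle m\otimes\Omega|W|\psi_0\otimes\Omega\rangle$. The term containing $u(1)$ twice has modulus at least $Z(1)-C\delta$. The cross terms are $O(\delta)$, and the last term is at most $1-Z(1)$. This gives Eq. (17).

(b) The schedule spends a time at least $4\sqrt N/(5\delta)$ in the region $|s-1/2|\le\alpha$. There $\|V\|=1/2+O(\alpha)$, so Propositions 1 and 3 apply. ∎

In (P1), the bound (17) equals $(1-\varepsilon^2/2)^2-C\delta$, which exceeds $1/4-C\delta$ throughout the range $\varepsilon<1$. The requirement $\varepsilon\ll\delta$ of Ref. [3] is thus unnecessary in this regime.

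## V. Conclusion

We have located the noise thresholds of analog and adiabatic search in the random matrix model. At constant noise strength $\lambda<\Delta$, the lower critical cut-off is

$$\omega_c=\frac2{\ln N}\int_\lambda^\Delta\Big(1-\frac{\lambda^2}{u^2}\Big)M^{-1}\Big(\frac{u^2}{\lambda^2}\Big)du.$$

For weak noise, this behaves as $4\Delta\ln(\Delta/\lambda)/\ln N$. The upper critical cut-off is $N^{1/2+o(1)}$, which confirms the perturbative prediction. At fixed cut-off, the critical strength is $N^{-1/(4n)+o(1)}$, with $n=\lceil\Delta/\omega\rceil$.

These results have a simple interpretation. A slow noise cannot bridge the gap with one quantum, but it can with about $\Delta/\omega$ of them. Second-order perturbation theory misses this process. Its rate is tiny but independent of $N$, so it dominates a long enough computation. Because the rate is exponentially small in $1/\omega$, it suffices to reduce the cut-off in inverse proportion to the number of qubits.

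We have not treated the critical points themselves, integer values of $\Delta/\omega$ in the weak-noise scaling, or cut-offs that are polynomially small in $N$. The positive results use the isotropy of the noise, which shifts both computational levels equally. The negative results concern single runs with controls of bounded rank. They do not give the best running time with restarts, and they do not exclude encoded schemes, such as the one recently proposed for oracles with local noise [17].

## Appendix A: Proof of Proposition 1

We write $\operatorname{tr}$ for the normalized trace. We use Gaussian integration by parts and the Gaussian Poincaré inequality [18].

*Fluctuations.* Convolution by $F$ has norm $2\pi\mu(0)/\omega$ on $L^2$. If a functional of the noise has differential $\int\operatorname{Tr}[X(\tau)\,dh(\tau)]\,d\tau$, the Poincaré inequality therefore bounds its variance by

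$$\frac{4\pi\mu(0)}{\omega N}\,\mathbb E\int\|X(\tau)\|_{\rm HS}^2\,d\tau.$$

The differential of $U(t,s)$ is $-i\lambda\int_s^tU(t,\tau)\,dh(\tau)\,U(\tau,s)\,d\tau$. Hence

$$\operatorname{Var}\langle w'|U(t,s)|w\rangle\le\frac{C\lambda^2(t-s)}{\omega N},\qquad\operatorname{Var}\operatorname{tr}U(t,s)\le\frac{C\lambda^2(t-s)}{\omega N^2}.\tag{A1}$$

The first bound is $\lesssim N^{-1/2}$, so it remains to compare $\bar U=\mathbb EU$ with $A$.

*The averaged equation.* For a fixed matrix $X$, Eq. (2) gives $\mathbb E\,h(t)Xh(\tau)=F(t-\tau)(\operatorname{tr}X+X^{\mathsf T}/N)$. Integration by parts then yields

$$\partial_t\bar U(t,s)=iV\bar U-\lambda^2\int_s^tF(t-\tau)\,\mathbb E\Big[\Big(\operatorname{tr}U(t,\tau)+\frac{U(t,\tau)^{\mathsf T}}N\Big)U(\tau,s)\Big]d\tau.\tag{A2}$$

Put $\gamma=\operatorname{tr}\bar U$ and $\zeta(t,s)=\gamma(t,s)-g(t-s)$. By Eqs. (A1), (A2) and (8),

$$\|\bar U(T,0)-A(T,0)\|\lesssim N^{-1/4}+\lambda^2T\sup_{t\le T}\int_0^t|F(t-\tau)\zeta(t,\tau)|\,d\tau.\tag{A3}$$

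Since $V$ has bounded rank, $|\operatorname{tr}V\bar U|\le C/N$. Taking the trace of Eq. (A2) and using Eq. (A1) gives

$$\partial_t\gamma(t,s)=-\lambda^2\int_s^tF(t-\tau)\gamma(t,\tau)\gamma(\tau,s)\,d\tau+e(t,s),\qquad|e|\lesssim\frac1N.\tag{A4}$$

*A first bound on $\zeta$.* Let $\gamma_N(t)$ denote $\gamma(t,0)$ when $V=0$. We compare $\gamma_N$ with $\gamma_{2N}$ by Gaussian interpolation, in the spirit of Ref. [19].

In dimension $2N$, use the noise $\sqrt\vartheta\,h_{2N}+\sqrt{1-\vartheta}\,(h_N\oplus h_N')$, where the three processes are independent. Let $P_1,P_2$ project on the two blocks, and put $Y=P_1-P_2$. With $X_1=U(t_1,t_2)$ and $X_2=U(t_2,0)U(t,t_1)$, integration by parts gives

$$\partial_\vartheta\,\mathbb E\operatorname{tr}U(t,0)=\lambda^2\iint_{0<t_2<t_1<t}F(t_1-t_2)\big[\mathbb E\operatorname{tr}(YX_1)\operatorname{tr}(YX_2)+O(1/N)\big].$$

Indeed, the two covariances send $X_1$ to $\operatorname{tr}X_1$ and to $\operatorname{tr}X_1+Y\operatorname{tr}(YX_1)$ respectively, apart from transposed terms of norm at most $1/N$.

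Exchanging the blocks shows that $\mathbb E\operatorname{tr}(YX_i)=0$. The Poincaré inequality bounds both variances by $C\lambda^2t/(\omega N^2)$. Therefore, for $t\le T$,

$$|\gamma_N(t)-\gamma_{2N}(t)|\le C\lambda^2tL\Big(\frac1N+\frac{\lambda^2t}{\omega N^2}\Big).$$

Sum this over $N,2N,4N,\dots$ at fixed $\lambda,\omega,t$. The sequence converges, and by Eq. (A4) its limit solves Eq. (5). That solution is unique by Grönwall's inequality.

Each $\gamma_N$ is real, by the symmetry $h\to-h$. It is also positive definite, because $\gamma_N(t-s)=\mathbb E\operatorname{tr}U(t,0)U(s,0)^\dagger$. Bochner's theorem now provides the measure $\rho$. Lemma 1 has not been used so far.

Restoring $V$ changes $\operatorname{tr}U(t,s)$ by at most $C(t-s)/N$. We conclude that

$$|\zeta(t,s)|\lesssim(t-s)/N.\tag{A5}$$

By Eq. (3), the last term of Eq. (A3) is then $\lesssim\lambda^2/\omega$. This finishes the proof if $\omega/\lambda^2\ge N^c$. Passing to subsequences, we may otherwise assume $\omega/\lambda^2\lesssim1$. In that case Lemma 1 gives $\|g\|_1\lesssim1$.

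*An improved bound on $\zeta$.* Equation (A4) is Eq. (6) with $V=0$ and the source $e-\lambda^2\int F\zeta\gamma$. Let $D$ be the supremum of $|\zeta|$ over $0\le s\le t\le T$, and $D_*$ its supremum over $t-s\le t_*$, where

$$t_*=4\mu(0)\lambda^2\|g\|_1^2/\omega\lesssim1.$$

Then $|F\zeta|\le D_*+2\mu(0)D/(\omega t_*)$ and $|\gamma|\le|g|+D$. Equation (8) gives

$$D\le\|g\|_1\big(\sup|e|+\lambda^2\|g\|_1D_*+\lambda^2LD^2\big)+\tfrac12D.$$

By Eq. (A5), $D_*\lesssim1/N$ and $D\lesssim N^{-1/2}$. The quadratic term is therefore $o(D)$, and so $D\lesssim1/N$. The last term of Eq. (A3) is now $\lesssim N^{-1/2}$. ∎

## Appendix B: Proofs of the lemmas

### Proof of Lemma 1

The bound on $G$ adapts an argument of Ajanki, Erdős and Krüger [20]. Fix $\eta>0$, write $G(x)$ for $G(x+i\eta)$, and put $f=-\operatorname{Im}G>0$. Equation (9) gives

$$f=|G|^2(\eta+\lambda^2\mu_\omega*f).\tag{B1}$$

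On an interval $J$ of length $\omega/2$, this implies $f\ge\lambda^2|G|^2\mu(\frac12)\,\omega^{-1}\int_Jf$. Integrating over $J$,

$$\int_J|G|^2\le C\omega/\lambda^2.\tag{B2}$$

The Cauchy–Schwarz inequality now gives $|\Sigma|\le C\lambda$. Since $\|\mu_\omega(\cdot+u)-\mu_\omega\|_2^2\le Cu/\omega^2$, it also gives

$$|\Sigma(x+u)-\Sigma(x)|^2\le C\lambda^2u/\omega\qquad(0\le u\le\omega/2).$$

For $u\le u_0=\min(\omega/2,\lambda^2/\omega)$, Eq. (9) then yields

$$|G(x+u)|^{-2}\le2|G(x)|^{-2}+C_1\lambda^2u/\omega.$$

Integrate the reciprocal over $0\le u\le u_0$ and compare with Eq. (B2). The result is

$$\ln\Big(1+\frac{C_1\lambda^2u_0}{2\omega}|G(x)|^2\Big)\le C,$$

which means $|G|\le B$, uniformly in $\eta$.

Moving the derivative onto $\mu_\omega$ gives $|\Sigma'|\le2\mu(0)\lambda^2B/\omega$. The bound on $G'=-G^2(1-\Sigma')$ follows. Thus $G$ is Lipschitz up to the real axis, and Eq. (B1) becomes Eq. (10) as $\eta\to0$.

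By Plancherel's theorem, $\|g\|_2^2\le C\sup\rho\le CB$ and $\|tg\|_2\le C(1+\lambda/\omega)B\|g\|_2$. Finally, $\|g\|_1\le C(\|g\|_2\|tg\|_2)^{1/2}$. ∎

### Proof of Lemma 2

Lemma 1 gives $|x|-C\lambda\le1/|G(x)|\le|x|+C\lambda$. Together with Eq. (10), this implies

$$S(y)\le\frac{\lambda^2S(y-\omega)}{(y-C\lambda)^2}\quad(y>C\lambda),\qquad\rho(x)\ge\frac{\nu(x)}{(|x|+C\lambda)^2}.\tag{B3}$$

*Part (iii).* Applying the first inequality $j$ times gives the upper bound.

For the lower bound, fix $\omega'<\omega$ with $j\omega'\ge y$. Since $\rho$ concentrates at 0 as $\lambda\to0$, we have $\nu\ge c\lambda^2$ on $|x|\le\omega'$. Suppose that $\nu\ge c\lambda^{2i}$ on $|x|\le i\omega'$. By Eq. (B3), the same holds for $\rho$ with a smaller $c$. As $\mu>0$ on $(-1,1)$, convolution gives $\nu\ge c'\lambda^{2i+2}$ on $|x|\le(i+1)\omega'$. The claim follows by induction.

*Part (ii).* By Chebyshev's inequality, $\rho([-2\lambda,2\lambda])\ge3/4$. This proves the claim when $\omega\ge2(y+2\lambda)$.

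For smaller $\omega$, divide the line into cells of length $\omega/4$. In a bounded region and at fixed $\lambda$, Eq. (B3) gives the following propagation rule: if a cell has mass $P$, then $\rho\ge cP/\omega$ on that cell and on its two neighbors. When $\omega$ is bounded below, a bounded number of such steps proves the claim.

*Part (i): convergence.* The measures $\rho$ have fixed variance, so they are tight. The transform of any weak limit solves $G=1/(z-\lambda^2G)$, so $\rho$ tends to the semicircle law.

By Eq. (B3), $S$ decays faster than any exponential, and hence $g$ is entire. The function $\phi(u)=g(iu)=\int e^{ux}\rho(dx)$ satisfies

$$\phi'(u)=\lambda^2\int_0^uM(\omega u')\,\phi(u')\,\phi(u-u')\,du'.$$

All terms are positive. For $u\le\kappa/\omega$, we may therefore bound $\phi$ by the solution with the constant kernel $\lambda^2M(\kappa)$. That solution is the moment generating function of a semicircle law of radius $2\lambda\sqrt{M(\kappa)}$. Markov's inequality gives

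$$S(x)\le2\exp\big[-\kappa\big(x-2\lambda\sqrt{M(\kappa)}\big)/\omega\big].$$

Taking $\kappa$ small shows that $S(x)\le e^{-c/\omega}$ for each fixed $x>2\lambda$.

By Lemma 1, $|G(x)-G(x+i\omega^2)|\le C\omega$. Fix $2\lambda<x_1<x_2$ and consider $|x|\ge x_2$. The part of $\rho$ outside $[-x_1,x_1]$ contributes at most $e^{-c/\omega}/\omega^2$ to $G(x+i\omega^2)$. The contribution of the rest tends to $G_0(x)$ uniformly, by weak convergence. Hence $G\to G_0$ uniformly on $|x|\ge x_2$.

*Part (i): the exponent.* For $x>2\lambda$, define $\kappa(x)>0$ by

$$\lambda^2G_0(x)^2M(\kappa(x))=1.$$

The substitution $x=y(u)$ shows that $\int_{2\lambda}^{y(v)}\kappa(x)\,dx=I(v)$.

Fix a small $\eta>0$, and put $y_0=2\lambda+\eta$ and $y_1=y+\eta$. For small $\omega$, the function $Q=\lambda^2|G|^2$ is at most some $q<1$ on $x\ge y_0$.

This gives a comparison principle. Suppose that $f$ is bounded, that $f\le0$ on $[y_0-\omega,y_0]$, and that $f\le Q\,\mu_\omega*f$ at every $x\ge y_0$ where $f>0$. Then $\sup f_+\le q\sup f_+$, so $f\le0$ on $x\ge y_0$.

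We compare $\rho=Q\,\mu_\omega*\rho$ with

$$w_\pm(x)=\exp\Big[-\frac{1\pm\eta}\omega\int_{y_0}^x\kappa(\min(x',y_1))\,dx'\Big].$$

Uniformly on $x\ge y_0$, the ratio $(\mu_\omega*w_\pm)/w_\pm$ tends to $M\big((1\pm\eta)\kappa(\min(x,y_1))\big)$. Since $M$ is strictly increasing and $G_0$ is decreasing, for small $\omega$ we have

$$Q\,\mu_\omega*w_-\le w_-\ \text{ on }[y_0,\infty),\qquad Q\,\mu_\omega*w_+\ge w_+\ \text{ on }[y_0,y_1].$$

The comparison principle, applied to $\rho-Bw_-$, gives $\rho\le Bw_-$. Integrating from $y$ and then letting $\eta\to0$ proves the upper bound on $S(y)$.

For the lower bound, weak convergence shows that every point of $[-y_0,y_0]$ lies within $3\eta$ of a cell of mass at least $c_\eta\omega$. The propagation rule of part (ii) then gives $\rho\ge e^{-C\eta/\omega}$ on $[-y_0,y_0]$, with $C$ independent of $\eta$. Put

$$\tilde w=e^{-(C+1)\eta/\omega}\max\big(w_+-w_+(y_1),\,0\big).$$

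For small $\omega$, we have $\tilde w\le\rho$ on $[y_0-\omega,y_0]$. Since $Q\le1$, we also have $Q\,\mu_\omega*\tilde w\ge\tilde w$ on $x\ge y_0$. The comparison principle gives $\rho\ge\tilde w$. By symmetry,

$$\rho(x)\ge\tfrac12e^{-(C+1)\eta/\omega}\,w_+(y+\eta/2)\qquad(|x|\le y+\eta/2).$$

Convolving with $\lambda^2\mu_\omega$ and letting $\eta\to0$ proves the lower bound on $\nu_{\min}(y)$. ∎
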